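\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\Re}{\operatorname{Re}}

\title{Crouzeix's inequality from a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof that the numerical range of a Hilbert space operator $A$ is a $2$-spectral set. For $|f|\leq1$, Cauchy's formula turns an explicit sum of squares into the product of $4I-f(A)^*f(A)$ and a positive invertible operator, and the bound follows. The argument uses no extremal vectors and no remainder estimates, and it is the same in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a bounded operator on a Hilbert space $H$, with numerical range $W(A)=\{\langle Ax,x\rangle\colon \|x\|=1\}$. Crouzeix's conjecture \cite{Crouzeix2004} is the inequality
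\begin{equation}\label{eq:crouzeix}
\|f(A)\|\leq 2\sup_{z\in W(A)}|f(z)|
\end{equation}
for polynomials, or more generally rational functions, $f$. Building on the double-layer potential method of Delyon and Delyon \cite{DelyonDelyon}, Crouzeix \cite{Crouzeix2007} obtained it with the constant $11.08$, and Crouzeix and Palencia \cite{CrouzeixPalencia} with $1+\sqrt2$. The conjecture was settled in 2026 by Jin \cite{Jin} and, independently, by Lorist and Schwenninger \cite{LS}. A proof by Luo is also reported in \cite{BOV,PutinarTsikalas}. Variants of the argument of \cite{LS} were given by Crouzeix and Greenbaum \cite{CrouzeixGreenbaum} and by Looi \cite{Looi}. The version for matrix-valued $f$ was proved by OpenAI \cite{OpenAI} using conformal mapping and Faber polynomials; see also \cite{PutinarTsikalas}.

The most elementary proofs known to us are those in \cite{LS,CrouzeixGreenbaum,Looi}, and they share a plan. One fixes a vector at which $T=f(A)$ attains its norm, introduces a sequence of remainder terms that Cauchy's formula does not evaluate, proves two estimates for them, and iterates one of these to contradict $\|T\|>2$. In infinite dimensions a preliminary reduction is needed to obtain the vector.

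In this note that plan is replaced by one operator identity, in which the unknown terms cancel before any integral is taken. For $|f|\leq 1$, integrating the identity gives
\begin{equation}\label{eq:lyapunov}
\Re\Bigl[\bigl(I-\tfrac14T^*T\bigr)\Bigl(I+2\sum_{n\geq1}2^{-n}T^nT^{*n}\Bigr)\Bigr]\geq0 .
\end{equation}
The second factor is positive and invertible, which forces the first to be positive. The identity was found by analysing the proof in \cite{LS}, and Section~\ref{sec:remarks} explains what is taken from there and from other work.
\smallskip

Throughout, $H$ is a nonzero complex Hilbert space and $\mathcal L(H)$ is its algebra of bounded operators. We call $B\in\mathcal L(H)$ \emph{accretive} if $\Re B:=\frac12(B+B^*)\geq0$. Accretivity is preserved by sums, by integrals and by the maps $B\mapsto X^*BX$. Besides the holomorphic functional calculus, we use the classical facts that $W(B)$ is convex and that its closure contains the spectrum of $B$. In particular, the spectrum of an accretive operator lies in the closed right half-plane.

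\section{Main result}
We first show that an operator has norm at most $2$ if its powers are the moments of an accretive density commuting with it. In the application, this density is the kernel of Cauchy's formula.

\begin{lemma}\label{lem}
Let $T\in\mathcal L(H)$ and let $(\Sigma,\mu)$ be a measure space. Let $f\colon\Sigma\to\mathbb C$ be measurable with $|f|\leq1$, and let $R\colon\Sigma\to\mathcal L(H)$ be Bochner integrable. Suppose that every $R(\sigma)$ is accretive and commutes with $T$, and that
\begin{equation}\label{eq:moments}
\int_\Sigma f^nR\,\mathrm d\mu=T^n,\qquad n=0,1,2,\dots
\end{equation}
Then $\|T\|\leq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:moments} we have $\|T^n\|\leq\int_\Sigma\|R\|\,\mathrm d\mu$ for all $n$, so the series below converge geometrically in norm and may be integrated term by term. At each point of $\Sigma$, put
\[
S:=\tfrac12\bar fT,\qquad X_n:=I-S+2^nS^{*n},\qquad Z:=\sum_{n\geq1}2^{-n}X_n^*RX_n .
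\]
Then $Z$ is accretive. Multiplying out, we find
\[
Z=(I-S^*)R(I-S)+\sum_{n\geq1}S^nR(I-S)+\sum_{n\geq1}(I-S^*)RS^{*n}+\sum_{n\geq1}2^nS^nRS^{*n}.
\]
As $S$ commutes with $R$, the second term equals $RS$. The first two terms therefore add up to $(I-S^*)R+S^*RS$, and so
\begin{equation}\label{eq:identity}
Z=\sum_{n\geq0}2^{-n}\bigl(I-\tfrac12fT^*\bigr)f^nRT^{*n}
+\tfrac14|f|^2\,T^*RT+\sum_{n\geq1}2^{-n}|f|^{2n}\,T^nRT^{*n}.
\end{equation}
Replacing $|f|$ by $1$ in the last two terms adds an accretive operator. After this replacement, every term can be integrated by \eqref{eq:moments}. With $Y:=\sum_{n\geq1}2^{-n}T^nT^{*n}$, we conclude that
\[
\bigl(I-\tfrac12T^*T\bigr)(I+Y)+\tfrac14T^*T+Y=\bigl(I-\tfrac14T^*T\bigr)(I+2Y)
\]
is accretive, which is \eqref{eq:lyapunov}.

Write $D:=I-\frac14T^*T$ and $G:=I+2Y\geq I$. The self-adjoint operator $G^{1/2}DG^{1/2}$ is similar to the accretive operator $DG$, so its spectrum lies in $[0,\infty)$. Hence $D\geq0$, that is, $\|T\|\leq2$.
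\end{proof}

\begin{remark}~
\begin{enumerate}[label=(\roman*)]
\item Hypothesis \eqref{eq:moments} does not evaluate the integrals of $\bar f^{\,n}R$ for $n\geq1$. The $X_n$ are chosen so that the total contribution of such terms to $Z$ is
\[
-RS+\sum_{n\geq1}S^nR(I-S)=0 .
\]
This is the only use of commutativity.
\item The constant $2$ is attained for $T=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$, $f(\sigma)=\sigma$ and $R(\sigma)=I+\bar\sigma T$ on the unit circle with normalized arc length. Since $W(T)$ is the closed unit disk, this familiar matrix also shows that \eqref{eq:crouzeix} is sharp.
\end{enumerate}
\end{remark}

It remains to check that the Cauchy kernel of a convex domain containing $\overline{W(A)}$ is accretive. This is the positivity of the double-layer potential from \cite{DelyonDelyon}, whose one-line proof we include.

\begin{theorem}[Crouzeix's conjecture]\label{thm}
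Let $A\in\mathcal L(H)$. Then \eqref{eq:crouzeix} holds for every function $f$ holomorphic near $\overline{W(A)}$, and in particular for every rational function without poles in $\overline{W(A)}$.
\end{theorem}

\begin{proof}
By homogeneity, it is enough to show that $\sup_{W(A)}|f|<1$ implies $\|f(A)\|\leq2$. Choose a bounded open convex polygon $\Omega\supset\overline{W(A)}$ such that $f$ is holomorphic and $|f|<1$ near $\overline\Omega$. For instance, cover the compact convex set $\overline{W(A)}$ by finitely many sufficiently small open squares centred in it, and take their convex hull. If $\sigma\in\partial\Omega$ is not a vertex, let $\nu(\sigma)$ be the outer unit normal and set
\[
R(\sigma):=\tfrac1{2\pi}\nu(\sigma)(\sigma I-A)^{-1}.
\]
This function is bounded and piecewise continuous, and its values commute with $T:=f(A)$. Since $\mathrm d\sigma=i\nu(\sigma)|\mathrm d\sigma|$, Cauchy's formula reads
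\[
\int_{\partial\Omega}f(\sigma)^nR(\sigma)\,|\mathrm d\sigma|=T^n,\qquad n=0,1,2,\dots
\]
Finally, every vector in $H$ is a multiple of some $x=(\sigma I-A)y$ with $\|y\|=1$, and
\[
2\pi\Re\langle R(\sigma)x,x\rangle=\Re\Bigl(\overline{\nu(\sigma)}\bigl(\sigma-\langle Ay,y\rangle\bigr)\Bigr)\geq0,
\]
because $\langle Ay,y\rangle$ lies in the convex set $\Omega$. Thus $R(\sigma)$ is accretive, and $\|f(A)\|\leq2$ by Lemma~\ref{lem}.
\end{proof}

\section{Remarks and complements}\label{sec:remarks}
The proof of Theorem~\ref{thm} is complete. We close by tracing its ingredients and indicating its scope.

\begin{enumerate}[label=(\roman*)]\setlength\itemsep{0.5em}
\item \textbf{Relation to the proof of Lorist and Schwenninger.}\\
The idea of using all powers $f^n$ together with commutativity is taken from \cite{LS}. There one sets $\kappa=\|T\|$, takes a unit vector $x$ with $T^*Tx=\kappa^2x$, and studies what in our notation are the remainders
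\[
m_n=\Re\int_\Sigma\bar f^{\,n}\langle RT^nx,x\rangle\,\mathrm d\mu .
\]
An upper bound for $m_1$ comes from the error vector $\bar fTx-\kappa x$. A lower bound comes from completing squares against $T^{*n}x$ and summing a recursive inequality with weights $\kappa^{-n}$. The two bounds are incompatible if $\kappa>2$.

For $\kappa=2$, the error vector is $-2(I-S)x$. Our $X_n$ merge the two estimates, and the geometric series $\sum_{n\geq1}S^n(I-S)=S$ is what remains of the recursion. What we believe to be new is the pointwise operator identity \eqref{eq:identity} and the factorization \eqref{eq:lyapunov} to which it leads. Neither involves $\|T\|$ or a vector. This removes the remainders $m_n$, both estimates for them and the final comparison in $\kappa$. It also removes the passage to matrices or to an ultrapower.

\item \textbf{Relation to other proofs.}\\
The dilation and the mapping properties of the Cauchy transform used in \cite{LS} were already avoided in \cite{CrouzeixGreenbaum} and \cite[Lemma~2.1]{Looi}. Looi also replaces $\kappa$ by $2$ in the error vector. Both arguments keep the norming vector, the two estimates and the iteration.

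As we understand it, Jin's proof \cite{Jin} also cancels the unknown terms exactly and ends with an anticommutator inequality for weighted Gramians, of the same type as our $Y$. It does so for diagonalizable matrices, by sampling a matrix-valued Herglotz kernel at points determined by the eigenvalues. The last step of Lemma~\ref{lem} is a standard case of Lyapunov's theorem. We have not seen Luo's manuscript and make no comparison with it.

\item \textbf{The perturbation lemma for $2$-dilations.}\\
The same squares prove \cite[Lemma~1]{LS} in full, and hence recover the abstract results deduced from it in \cite{LS,BOV}. In that lemma, $V\colon H\to K$ is an isometry into a Hilbert space $K$, the operator $Q\in\mathcal L(K)$ is a contraction, and the operators $E_n=2V^*Q^{*n}V-T^{*n}$, $n\geq 1$, are uniformly bounded and commute with $T$. The conclusion is $\|T\|\leq2$. To see this, put
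\[
X_n:=V-\tfrac12Q^*VT+Q^nVT^{*n},\qquad F_n:=T^nE_n .
\]
The sequences $(T^n)$ and $(F_n)$ are bounded. Expanding and using $\|Q\|\leq1$ in the diagonal terms gives
\[
0\leq X_n^*X_n\leq\Re\bigl[D(I+2T^nT^{*n})+F_n-\tfrac12F_{n+1}-\tfrac12F_1\bigr],
\]
where $D=I-\frac14T^*T$. When we sum over $n\geq1$ with weights $2^{-n}$, the $F_n$ cancel and \eqref{eq:lyapunov} remains. As before, $D\geq0$.

\item \textbf{Limitations.}\\
Our argument does not give the matrix-valued inequality of \cite{OpenAI}. In \eqref{eq:identity} we used $(\bar fT)^n=\bar f^{\,n}T^n$. For a matrix-valued function $F$, the operators $F(\sigma)^*\otimes I$ and $F(A)$ need not commute, and this step fails.
\end{enumerate}

\subsection*{AI disclosure statement}
This note, including its proof, was produced by an AI system (Claude, by Anthropic), starting from the text of \cite{LS}.

\end{document}
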